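\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\title{Intersection graphs and mutation classes\\ of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\proofend}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
\noindent Two alternating knots of prime determinant are shown to be
mutant if and only if they share all the finite order invariants that come
from intersection graphs of chord diagrams. The reason is an identity valid
for every alternating knot. At suitable roots of unity, the ratio of the
quantum invariants associated to the spin representations of $\so(N+2)$
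and $\so(N)$ is the Poincar\'e polynomial of the Heegaard Floer homology
of the double branched cover.
\end{abstract}

\section{Introduction}

We refer to~\cite{CDM} for the basics of finite order (Vassiliev)
invariants. Knots are oriented, and invariants take values in~$\C$. We
call two knots {\it mutant} if a sequence of Conway mutations takes one to
the other. Reversing the orientation counts as a mutation.

Chmutov and Lando~\cite{CL}, completing an observation of T.~Le, described
the finite order invariants that take equal values on mutant knots. They
are the linear combinations of those canonical invariants whose weight
systems depend only on the intersection graph of a chord diagram. We call
them {\it intersection graph invariants}. One would like to know whether
mutation is all that these invariants miss. This is the form that
Vassiliev's problem, whether finite order invariants separate knots, takes
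modulo mutation.

Positive results on Vassiliev's problem are scarce. Finite order
invariants separate braids~\cite{BN1} and string links up to link
homotopy~\cite{BN2}. They also separate the members of some explicit
families, such as torus knots. On the negative side, the colored Jones
polynomials do not determine a knot up to mutation~\cite{ST}.

For alternating knots a complete invariant of the mutation class is known,
but it comes from Floer theory. Let $\Sigma(K)$ be the double cover of
$S^3$ branched along~$K$. The order $D$ of $H_1(\Sigma(K))$ is an odd
number, the {\it determinant} of~$K$. The manifold $\Sigma(K)$ has $D$
spin$^c$ structures, exactly one of which, $\fs_0$, is spin. Each of them
has a {\it correction term} $d(\fs)$, a rational number. For alternating
$K$, the Heegaard Floer homology $\widehat{HF}(\Sigma(K))$ has one
generator for each $\fs$, of degree $d(\fs)$~\cite{OS}. Greene~\cite{G1}
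proved that the function $d$ determines an alternating knot up to
mutation.

We show that the values of $d$ can be extracted from intersection graph
invariants, and deduce the following.

\begin{theorem}\label{main}
Let $K$ and $K'$ be alternating knots, and let the determinant of $K$ be
prime. If every intersection graph invariant takes equal values on $K$
and~$K'$, then $K$ and $K'$ are mutant.
\end{theorem}

The converse holds by definition, so we obtain a classification.

\smallskip
{\it Intersection graph invariants form a complete system of invariants of
alternating knots of prime determinant, considered up to mutation.}
\smallskip

There is no restriction on the crossing number, the bridge number or the
genus. If such a knot has no mutants besides itself and its reverse, then
finite order invariants distinguish it from all alternating knots other
than these two.

One family of invariants suffices. For odd $N$, let $J_N(K;q)$ be the
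Reshetikhin--Turaev invariant~\cite{RT} associated to the spin
representation of $\so(N)$. We take it with zero framing and normalize it
to be $1$ on the unknot; $J_3$ is the Jones polynomial. Put
$\zeta=e^{2\pi i/N}$. If $r$ is a rational number whose denominator is
prime to~$N$, then $\zeta^r$ is defined by reducing $r$ modulo~$N$.

\begin{theorem}\label{floer}
Let $K$ be any alternating knot, of determinant~$D$. There is a fourth
root of unity $\kappa$ such that, for every prime $N\equiv7\pmod 8$ not
dividing~$D$, we have $J_N(K;e^{\pi i/N})\ne0$ and
$$
\frac{J_{N+2}(K;e^{\pi i/N})}{J_N(K;e^{\pi i/N})}
=\kappa\sum_{\fs}\zeta^{\,d(\fs)-d(\fs_0)}.
$$
Consequently, two alternating knots with the same intersection graph
invariants have the same multiset of numbers $d(\fs)-d(\fs_0)$.
\end{theorem}

Theorem~\ref{floer} gives the degrees in $\widehat{HF}(\Sigma(K))$ up to a
common shift, but does not say which spin$^c$ structure carries which
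degree. For prime $D$ this can be read from the fractional parts of the
degrees. We have not been able to remove the assumption on the determinant
from Theorem~\ref{main}.

Our proof rests on two earlier works. One is Greene's study of the
lattices of a Tait graph~\cite{G1,G2}, from which we take the use of
vectors with coordinates $\pm1$ and the gluing argument. The other is the
theorem of Rowell and Wenzl~\cite{RW} which identifies the denominator
$J_N(K;e^{\pi i/N})$ with a Gauss sum. The new step is the computation of
the numerator. In the opposite direction, Chrisman, Harper, Kohli and
Tahar~\cite{CHKT} have recently shown that the double branched cover of an
alternating knot determines another quantum invariant, the Links--Gould
polynomial.

In Section~\ref{s:proof} we state a formula for the ratio $J_{N+2}/J_N$
that holds for an arbitrary knot, and derive both theorems from it. The
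formula is proved in Section~\ref{s:spin}.

\section{Proof}\label{s:proof}

\subsection{The lattices of a knot diagram}

Color the regions of a connected link diagram on the sphere black and
white in the checkerboard manner. The {\it Tait graph} $G=(V,E)$ has a
vertex for each white region and an edge for each crossing. Orient its
edges arbitrarily.

Turn a crossing $e$ so that both strands point upward, and let $s_e=\pm1$
be its sign. Call the crossing {\it lateral} if the regions on its left
and right are white. Put $\eta_e=s_e$ for a lateral crossing and
$\eta_e=-s_e$ otherwise. This is the Goeritz sign, and it does not depend
on the orientations of the strands. An alternating diagram will always be
colored so that all $\eta_e$ equal~$1$.

Now let the diagram represent a knot. Equip $\Z^E$ with the unimodular
form
$$
\langle y,z\rangle=\sum_e\eta_ey_ez_e,\qquad |y|^2=\langle y,y\rangle .
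$$
For a function $\theta$ on $V$, let $(\delta\theta)_e$ be the increment of
$\theta$ along~$e$. The {\it cut lattice} $C$ consists of the vectors
$\delta\theta$ with $\theta$ integral. Its orthogonal complement $F$
consists of the vectors $\eta z=(\eta_ez_e)$, where $z$ is an integral
flow on~$G$. The form on $C$ is the Goeritz form, whose determinant
is~$\pm D$. Hence the group
$$
H=\Z^E/(C\oplus F)
$$
has order~$D$. We denote the class of $y$ in $H$ by $[y]$, and the
orthogonal projections of $y$ to the dual lattices $C^*$ and $F^*$ by
$y^C$ and~$y^F$. These projections identify $H$ with $C^*/C$ and with
$F^*/F$. The form
$$
b([y],[z])=\langle y^F,z^F\rangle=-\langle y^C,z^C\rangle \pmod{\Z}
$$
on $H$ is nondegenerate.

\begin{theorem}\label{formula}
For any diagram of any knot $K$ there are a function
$\mu\colon\{\pm1\}^E\to\Z$, a vector $\eps_0\in\{\pm1\}^E$ with
$[\eps_0]=0$, and a fourth root of unity $\kappa$ such that
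\begin{itemize}
\item[{\rm(i)}] $\sum_{[\eps]=x}\mu(\eps)=1$ for every $x\in H$;
\item[{\rm(ii)}] for every prime $N\equiv7\pmod8$ not dividing $D$, we
have $J_N(K;e^{\pi i/N})\ne0$ and
$$
\frac{J_{N+2}(K;e^{\pi i/N})}{J_N(K;e^{\pi i/N})}
=\kappa\sum_{\eps}\mu(\eps)\,\zeta^{(|\eps_0^F|^2-|\eps^F|^2)/4}.
$$
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{floer}}

Take a reduced alternating diagram, so that the form on $\Z^E$ is positive
definite. A vector $\xi\in F^*$ is {\it characteristic} if
$\langle\xi,f\rangle\equiv|f|^2\pmod2$ for all $f\in F$. Since $D$ is odd,
the characteristic vectors in a given class $x\in F^*/F=H$ form a single
coset of~$2F$. Let $m_F(x)$ be the minimum of $|\xi|^2$ on this coset, and
define $m_C(x)$ in the same way.

Ozsv\'ath and Szab\'o~\cite[Theorem 3.4]{OS} identify these cosets with
the spin$^c$ structures on $\Sigma(K)$ in such a way that
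\begin{equation}\label{OS}
d(x)=\frac{\rk F-m_F(x)}4 .
\end{equation}
Clearly $d(-x)=d(x)$, and $x=0$ is the spin structure. The opposite
convention for orienting $\Sigma(K)$ would change the sign of~$d$; we use
the one for which~(\ref{OS}) holds.

\begin{lemma}[cf.~\cite{G1}]\label{short}
If $\eps\in\{\pm1\}^E$, then $|\eps^F|^2=m_F([\eps])$ and
$|\eps^C|^2=m_C([\eps])$.
\end{lemma}

Indeed, $\eps$ is characteristic for $\Z^E$, so $\eps^F$ is characteristic
for~$F$. For $f\in F$ all coordinates of $\eps+2f$ are odd, whence
$$
|\eps^F+2f|^2+|\eps^C|^2=|\eps+2f|^2\ge|E|=|\eps^F|^2+|\eps^C|^2 .
$$
The same argument applies to~$C$.

\medskip
By the lemma and~(\ref{OS}), the exponent in Theorem~\ref{formula}(ii)
equals $d([\eps])-d(0)$. Collecting the terms with the help of~(i), we
obtain the identity of Theorem~\ref{floer}.

Now let $K$ and $K'$ be alternating knots with the same intersection graph
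invariants; primes will mark the objects attached to~$K'$. By
Lemma~\ref{mutation} below, $J_N(K;q)=J_N(K';q)$ for all
$N\equiv\pm1\pmod8$. The Laurent polynomial
$$
\kappa\sum_{x\in H}u^{4DD'(d(x)-d(0))}
-\kappa'\sum_{x\in H'}u^{4DD'(d'(x)-d'(0))}
$$
therefore vanishes at a primitive $N$th root of unity for infinitely many
primes~$N$, and so it is zero. Setting $u=1$ gives $D=D'$ and
$\kappa=\kappa'$. Hence the two multisets coincide. \proofend

\subsection{Proof of Theorem \ref{main}}

Greene's theorem~\cite[Theorems 1.1 and 1.2]{G1} states that if, for two
reduced alternating diagrams, there is a group isomorphism
$\psi\colon H\to H'$ with $d'\circ\psi=d$, then the knots are mutant. We
construct such a~$\psi$.

By Theorem~\ref{floer}, the functions $r=d-d(0)$ and $r'=d'-d'(0)$ have
the same multiset of values. In particular, $H$ and $H'$ have the same odd
prime order. Since $m_F(x)\equiv b(x,x)\pmod\Z$, we have
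$$
4r(x)\equiv-b(x,x)\pmod\Z .
$$
On a group of odd prime order, a nondegenerate form satisfies
$b(x,x)=b(y,y)$ only if $y=\pm x$.

Choose $x_0\ne0$ in $H$, and choose $x_0'\in H'$ with $r'(x_0')=r(x_0)$.
Then $b'(x_0',x_0')=b(x_0,x_0)\ne0$, so the isomorphism $\psi$ taking
$x_0$ to $x_0'$ takes $b$ to~$b'$. For any $x\in H$ there is $y\in H'$
with $r'(y)=r(x)$. It satisfies $b'(y,y)=b(x,x)=b'(\psi x,\psi x)$, whence
$y=\pm\psi x$. Thus $r'\circ\psi=r$, that is, $d-d'\circ\psi$ is constant.

To see that the constant vanishes, glue two lattices as in~\cite{G1}:
$$
L=\{(y,y')\in F^*\oplus {C'}^*:\ \psi[y]=[y']\}.
$$
This positive definite lattice is integral because $\psi$ takes $b$
to~$b'$. It is unimodular because it contains $F\oplus C'$, a lattice of
determinant $D^2$, with index~$D$. By a theorem of Elkies~\cite{E}, such a
lattice has a characteristic vector $\xi$ with $|\xi|^2\le\rk L$. The
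components of $\xi$ are characteristic for $F$ and $C'$, and lie in
classes $x$ and $\psi x$ for some~$x$. Therefore
$$
m_F(x)+m_{C'}(\psi x)\le\rk F+\rk C' .
$$
By Theorem~\ref{formula}(i), each class in $H'$ contains a vector with
coordinates~$\pm1$. So Lemma~\ref{short} gives
$m_{C'}+m_{F'}=|E'|=\rk C'+\rk F'$, and the inequality becomes
$d(x)\ge d'(\psi x)$. Thus the constant is nonnegative. Exchanging the two
knots shows that it is zero. \proofend

\medskip
As an example, take the $(2,p)$ torus knot whose Tait graph is a cycle of
length~$p$. The lattice $F$ is spanned by $(1,\dots,1)$, and
$|\eps^F|^2=j^2/p$, where $j$ is the sum of the coordinates of~$\eps$. The
values of $r$ are $(p^2-j^2)/4p$ for odd $j$ with $-p<j\le p$. For $p=5$
they are $0,\frac45,\frac45,\frac65,\frac65$. The figure eight knot also
has determinant~$5$, and its values are
$0,\frac25,\frac25,-\frac25,-\frac25$.

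\section{Spin representations and Gauss sums}\label{s:spin}

In this section we prove Theorem~\ref{formula}. We restrict the spin
representation of $\so(N+2)$ to $\so(N)$, which expands $J_{N+2}$ as a sum
over systems of closed curves in the diagram. At $q=e^{\pi i/N}$ each term
becomes a shifted Gauss sum. The signs of the terms are then summed by
means of a determinant.

\subsection{The spin representation}

Let $N=2n+1$. We write $q=e^h$ and $q^r=e^{rh}$, and ``at
$q=e^{\pi i/N}$'' means $h=\pi i/N$. Weights of $\so(N)$ are written in
the standard orthonormal basis. The spin module $S$ over the quantum group
$U=U_q\so(N)$ has highest weight $\lambda=(\frac12,\dots,\frac12)$, and a
positive kink acts on it by
\begin{equation}\label{twist}
q^{(\lambda,\lambda+2\rho)}=q^{N(N-1)/8}.
\end{equation}
We have $S\otimes S=W_0\oplus\dots\oplus W_n$, where $W_m$ is the quantum
analog of $\Lambda^{n-m}\C^N$. By the standard formula for the eigenvalues
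of the braiding (see~\cite[Section 2]{RW}), the braiding $c$ acts on $W_m$
by
\begin{equation}\label{eigen}
c_m=q^{n/4}(-q)^{-m(m+1)/2}.
\end{equation}
We use~(\ref{eigen}) to define $c_m$ for all integers~$m$; note that
$c_{-1}=c_0$.

\begin{lemma}\label{mutation}
For $N\equiv\pm1\pmod8$, the Taylor coefficients of the entire function
$J_N(K;e^h)$ at $h=0$ are intersection graph invariants.
\end{lemma}

They have finite order, as for any quantum invariant~\cite{CDM}. For these
$N$ the module $S$ is orthogonally self-dual, so the orientations of the
strands are irrelevant. The eigenvalues~(\ref{eigen}) are distinct, so the
powers of $c$ span ${\rm End}_U(S\otimes S)$. Any tangle with four ends
can thus be replaced by a linear combination of twists, and twists are
unchanged by mutation. This is the argument of~\cite{MC}. The lemma now
follows from~\cite{CL}.

\subsection{Restriction from $\so(N+2)$ to $\so(N)$}

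In this section primes mark the objects attached to $\so(N+2)$. We call
the additional, first, coordinate of a weight its {\it charge}. Over $U$
we have $S'=S_+\oplus S_-$, where $S_\pm$ is a copy of $S$ of
charge~$\pm\frac12$.

\begin{lemma}\label{branch}
Let $s=\pm1$. For $a,a'=\pm1$, the block
$S_a\otimes S_{a'}\to S_{a'}\otimes S_a$ of $(c')^s$ equals
$q^{saa'/4}c^s$. There is only one more nonzero block. For a certain fixed
sign $o$, it is an endomorphism of $S_o\otimes S_{-o}$ if $s=1$, and of
$S_{-o}\otimes S_o$ if $s=-1$. It equals $q^{s/4}X_s$, where $X_s$ acts on
$W_m$ by $c_{m+1}^s+c_{m-1}^s$.
\end{lemma}

{\bf Proof.} The $R$-matrix is the product of a Cartan factor and the
quasi-$R$-matrix. The part of the latter that preserves the charges of the
tensor factors is the quasi-$R$-matrix of~$U$. The remaining part
transfers charge in one fixed direction. The Cartan factor differs from
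that of $U$ by $q^{aa'/4}$. So, in total charge zero,
$$
c'=\begin{pmatrix}*&q^{-1/4}c\\ q^{-1/4}c&0\end{pmatrix},\qquad
(c')^{-1}=\begin{pmatrix}0&q^{1/4}c^{-1}\\ q^{1/4}c^{-1}&*\end{pmatrix}.
$$
All blocks commute with~$U$. Hence the scalar by which the starred block
acts on $W_m$ is the trace of $(c')^s$ on the two-dimensional multiplicity
space of~$W_m$.

The charge zero part of $\Lambda^k\C^{N+2}$ is
$\Lambda^k\C^N\oplus\Lambda^{k-2}\C^N$. Therefore the two copies of $W_m$
lie in $W'_{m+1}$ and $W'_{m-1}$. For $m=0$ we read $W'_0$ for $W'_{-1}$,
because $\Lambda^{n+1}\C^N\cong\Lambda^n\C^N$. Since $c'_m=q^{1/4}c_m$,
the trace is as stated. \proofend

\medskip
We may assume that the diagram has crossings. They divide it into {\it
segments}. Cut the diagram at a segment that starts at an underpass, and
draw it as a long knot with both strands pointing upward at each crossing.
The framed invariant associated to $S'$ is the scalar by which this tangle
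acts. We compute it on the summand $S_{-o}$.

It is a sum over {\it states}, that is, labelings of the segments by $o$
and $-o$ in which the two outer segments are labeled~$-o$. Call a segment
labeled $o$ {\it occupied}. By Lemma~\ref{branch}, only three things can
happen at a crossing of sign~$s$:
\begin{itemize}
\item the crossing is {\it even}: none or all of its four segments are
occupied, and the operator is $q^{s/4}c^s$;
\item it is a {\it passage}: only the two segments of one strand are
occupied, and the operator is $q^{-s/4}c^s$;
\item it is a {\it jump}: only the incoming upper and the outgoing lower
segments are occupied, and the operator is $q^{s/4}X_s$.
\end{itemize}
Here ``upper'' and ``lower'' refer to the overpass and the underpass. The
two occupied segments of a jump lie on the same side, left or right, of
the crossing. The occupied segments form closed curves, which cross
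transversally at the fully occupied crossings.

A state contributes the $U$-invariant of the diagram colored by $S$, with
these operators at the crossings, times a factor coming from the local
extrema. The extrema traversed in one of the two horizontal directions
carry $q^{\pm2\rho'}$, and $q^{2\rho'}$ acts on $S_\pm$ as
$q^{\pm N/2}q^{2\rho}$.

At $q=e^{\pi i/N}$ we have $q^{\pm N/2}=\pm i$. So the factor of the empty
state is a power of $i$ independent of~$N$. For any other state it is
multiplied by $(-1)^{\rm rot}$, where ${\rm rot}$ is the total rotation
number of the curves. By Whitney's formula, ${\rm rot}$ has the parity of
the number of curves plus the number of their double points. We define the
{\it sign} of a state by
\begin{equation}\label{sign}
\sigma=(-1)^{\rm rot}\prod_{\mbox{\scriptsize passages }e}i^{s_e}
=(-1)^{\#\mbox{\scriptsize curves}}\prod i^{s_e}.
\end{equation}
The last product has one factor for each time a curve goes straight
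through a crossing~$e$, so that a double point contributes $i^{2s_e}=-1$.

\subsection{The Gaussian model}

From now on $N\equiv7\pmod8$ is a prime not dividing $D$, and
$q=e^{\pi i/N}$. Then $-q=\zeta^{1/2}$ and $q^{-s/2}=i^s\zeta^{-s/4}$. For
$x\in\Z/N$ put
$$
w(x)=w_0\,\zeta^{-x^2/4},\qquad w_0=q^{n/4}\zeta^{1/16}.
$$
By~(\ref{eigen}) and the evaluation of the quadratic Gauss sum,
\begin{equation}\label{gauss}
c_m=w(m+{\textstyle\frac12}),\qquad
w_0^2=i=N^{-1/2}\sum_{x\in\Z/N}\zeta^{x^2/4}.
\end{equation}

We use the following known fact.

\smallskip
{\it At $q=e^{\pi i/N}$, the invariant of a connected link diagram colored
by $S$, with the blackboard framing and with value $\sqrt N$ on the round
circle, equals}
\begin{equation}\label{model}
N^{-|V|/2}\sum_{\theta\colon V\to\Z/N}\ \prod_{e\in E}
w\bigl((\delta\theta)_e\bigr)^{\eta_e}.
\end{equation}
For closed braids this is the identification, due to Rowell and
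Wenzl~\cite{RW}, of the braid representations and their traces with the
Gaussian ones of Goldschmidt and Jones~\cite{GJ}. The constants are fixed
by the eigenvalues~(\ref{gauss}). The general case follows because
(\ref{model}) is an invariant of framed links~\cite{J}.

A quadratic Gauss sum over $(\Z/N)^V$ never vanishes for odd~$N$, so
$J_N(K;q)\ne0$. The next lemma extends~(\ref{model}) to diagrams with
jumps.

\begin{lemma}\label{jump}
Replacing the operator $c^s$ by $X_s$ at some of the crossings amounts to
replacing, at each of them, the factor $w(x)^\eta$ in~{\rm(\ref{model})}
by
$$
w(x+1)^\eta+w(x-1)^\eta
$$
if the crossing is lateral, and by $\zeta^{\eta/4}$ times this sum
otherwise.
\end{lemma}

{\bf Proof.} Since $N$ is prime, the numbers $c_0,\dots,c_n$ remain
distinct at our value of~$q$. By interpolation, $X_s=f(c^s)$ for a
polynomial $f$ without constant term whose coefficients are regular there.
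The residues $\pm(m+\frac12)$ exhaust $\Z/N$, so for all $y\in\Z/N$
\begin{equation}\label{f}
f\bigl(w(y)^s\bigr)=w(y+1)^s+w(y-1)^s
=\zeta^{-s/4}\bigl(\zeta^{y/2}+\zeta^{-y/2}\bigr)w(y)^s .
\end{equation}
The operator $c^{sk}$ is a column of $k$ crossings, to which (\ref{model})
applies.

In the lateral case the column gives $k$ parallel edges of the Tait graph,
with total weight $w(x)^{sk}$. The claim follows from the first equality
in~(\ref{f}).

In the other case the column gives $k$ edges in series. Their total weight
is an entry of the matrix $N^{1/2}A^k$, where
$A_{\theta\theta'}=N^{-1/2}w(\theta-\theta')^{-s}$. By~(\ref{gauss}), the
function $\theta\mapsto\zeta^{y\theta/2}$ is an eigenvector of $A$ with
eigenvalue $w(y)^s$. Hence~(\ref{f}) gives
$f(A)=\zeta^{-s/4}(T+T^{-1})A$, where $T$ is the shift by~$1$. Since
$\eta=-s$, this is the claim. \proofend

\medskip
Take out the factor $q^{s/4}$ from each crossing, and a further factor
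$\zeta^{\eta/4}$ from each nonlateral one. With $x=(\delta\theta)_e$, the
remaining weights are as follows.
$$
\begin{array}{l|c|c|c}
 &\mbox{even}&\mbox{passage}&\mbox{jump}\\ \hline
\mbox{lateral}\rule{0pt}{14pt}
 &w(x)^\eta& i^s\zeta^{-\eta/4}w(x)^\eta& w(x+1)^\eta+w(x-1)^\eta\\
\mbox{nonlateral}\rule{0pt}{14pt}
 &\zeta^{-\eta/4}w(x)^\eta& i^sw(x)^\eta& w(x+1)^\eta+w(x-1)^\eta
\end{array}
$$
A {\it term} is a state together with a choice of one of the two summands
$w(x+\gamma_e)^\eta$, $\gamma_e=\pm1$, at each jump. We set $\gamma_e=0$
at all other crossings.

Give the occupied segments the weight $\frac12$ and the others the
weight~$-\frac12$. This is a cycle on the sphere. So there is a function
$\ell$ on the regions that grows by the weight of a segment when we cross
the segment from left to right. At an even crossing, the values of $\ell$
on the left and right differ by $\pm1$, and those above and below are
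equal. At a passage the opposite holds. At a jump both differences vanish.

Let $\alpha_e$ be the increment of $\ell$ along the edge $e$ of the Tait
graph. Let $\beta_e$ be the value of $\ell$ on the black region to the
left of this edge minus its value on the black region to the right. Then
$\alpha\in C$, while $\beta$ is an integral flow, so that
$\eta\beta\in F$. The coordinate $\beta_e$ is nonzero precisely in the two
entries of the table that contain $\zeta^{-\eta/4}$. At each crossing
exactly one of $\alpha_e,\beta_e,\gamma_e$ is nonzero, and it
equals~$\pm1$. To a term we assign the vector
$$
\eps=\alpha+\eta\beta+\gamma\in\{\pm1\}^E,\qquad[\eps]=[\gamma],
$$
and we assign to it the sign $\sigma$ of its state.

The vector $\eta\beta$ is orthogonal to $C$, and its support is disjoint
from that of~$\gamma$. Therefore
$$
|\delta\theta+\eps|^2=|\delta\theta+\alpha+\gamma|^2+|\beta|^2 .
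$$
The exponent of $\zeta$ in the product of the weights of a term is
$-\frac14(|\delta\theta+\gamma|^2+|\beta|^2)$. Since $\alpha\in C$, a
shift of $\theta$ gives
$$
\sum_\theta\zeta^{-(|\delta\theta+\gamma|^2+|\beta|^2)/4}
=\sum_\theta\zeta^{-|\delta\theta+\eps|^2/4}
=\zeta^{-|\eps^F|^2/4}\sum_\theta\zeta^{-|\delta\theta|^2/4}.
$$
The second equality uses another shift, by $\eps^C$. It is allowed because
$D\eps^C\in C$ and $D$ is invertible modulo~$N$. After dividing
by~(\ref{model}), each term thus contributes
$\sigma\zeta^{-|\eps^F|^2/4}$.

It remains to collect the common factors. Let $\eps_0$ be the vector of
the empty state. All its crossings are even, so $[\eps_0]=0$, and
$|\eps_0^F|^2=|\beta|^2$ is the sum of $\eta_e$ over the nonlateral
crossings. If ${\rm wr}$ is the writhe, the factors taken out above
therefore multiply to $q^{{\rm wr}/4}\zeta^{|\eps_0^F|^2/4}$.
By~(\ref{twist}), passing to zero framing multiplies the ratio by
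$$
q^{-(N/2+1/4){\rm wr}}=i^{-{\rm wr}}q^{-{\rm wr}/4}.
$$
The extrema contribute one more power of~$i$. We conclude that
\begin{equation}\label{terms}
\frac{J_{N+2}(K;q)}{J_N(K;q)}
=\kappa_0\sum_{\mbox{\scriptsize terms}}
\sigma\,\zeta^{(|\eps_0^F|^2-|\eps^F|^2)/4},\qquad\kappa_0^4=1,
\end{equation}
where the terms, their signs and $\kappa_0$ do not depend on~$N$.

\subsection{The signs}

\begin{lemma}\label{signs}
Every sign $\sigma$ equals $\pm1$. The sum of the signs of the terms with
$[\eps]=x$ does not depend on $x\in H$, and equals $\pm1$.
\end{lemma}

{\bf Proof.} Number the regions so that the number grows by $1$ when we
cross the knot from left to right. Give each segment the number of the
region on its left. Along a curve, this number changes by $s_e$ at an
overpass, by $-s_e$ at an underpass, and not at all at a jump. The total
change along a closed curve is zero. So in~(\ref{sign}) we may replace the
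factor $i^{s_e}$ by $1$ at each overpass and by $-1$ at each underpass.
This proves the first claim.

Let $\chi$ be a character of~$H$. Write its value on the basis vector $e$
of $\Z^E$ as $\exp(i\varphi_e)$. Consider the following linear system,
with one unknown and one equation for each segment other than the two
outer ones:
\begin{equation}\label{system}
z_{\mbox{\scriptsize upper out}}=z_{\mbox{\scriptsize upper in}},\qquad
z_{\mbox{\scriptsize lower out}}
=2\cos\varphi_e\,z_{\mbox{\scriptsize upper in}}
-z_{\mbox{\scriptsize lower in}} .
\end{equation}
Here $z=0$ on the initial segment, and the equation for the final segment
is omitted. Write the system as $z=M_\chi z$. The determinant of
$1-M_\chi$ is a sum over collections of disjoint cycles, with a factor
$-1$ for each cycle. These collections are exactly our states, and the sum
over $\gamma_e=\pm1$ at a jump gives $2\cos\varphi_e$. Hence
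$$
\sum_{\mbox{\scriptsize terms}}\sigma\,\chi([\eps])=\det(1-M_\chi).
$$
(For the Alexander polynomial this expansion is used in~\cite{LW}.) By
Fourier inversion, it suffices to show that this determinant is $\pm D$
for the trivial character and $0$ for all others.

For $\chi=1$, eliminating the equations of the first kind leaves the Fox
coloring matrix of the diagram with one row and one column deleted. Its
determinant is~$\pm D$.

Let $\chi\ne1$. Since $\chi$ is trivial on $F$, we have
$\eta\varphi=\delta u$ for an $\R/2\pi\Z$-valued function $u$ on the white
regions. Since $\chi$ is trivial on $C$, the vector $\varphi$ is a flow
modulo~$2\pi$. By planarity, $\varphi_e$ is then the difference of the
values of a function $v$ on the black regions to the left and to the right
of~$e$.

Each segment separates a white region from a black one; give it the angle
$\phi=u\pm v$. At a crossing, $\phi$ changes by $(\eta_e\mp1)\varphi_e$
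along one strand and by $(\eta_e\pm1)\varphi_e$ along the other. The sign
$\eta_e$ tells which of the two is the overpass. So, for a suitable choice
of the sign in $u\pm v$, common to all segments, $\phi$ is constant along
every overpass. If $\phi$ is its value there, then its values on the two
lower segments are $\phi+\varphi_e$ and $\phi-\varphi_e$.

It follows that $z=\sin(\phi-\phi_0)$, where $\phi_0$ is the angle of the
initial segment, solves~(\ref{system}). If this solution were zero, all
$\varphi_e$ would be multiples of~$\pi$, and $\chi^2$ would be trivial.
This is impossible, because $D$ is odd. Hence $\det(1-M_\chi)=0$.
\proofend

\medskip
Let $\nu=\pm1$ be the common value of the sums in Lemma~\ref{signs}. Put
$\kappa=\nu\kappa_0$, and let $\mu(\eps)$ be $\nu$ times the sum of the
signs of the terms with vector~$\eps$. Then Lemma~\ref{signs} gives
part~(i) of Theorem~\ref{formula}, and~(\ref{terms}) gives part~(ii).
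\proofend

\medskip
The congruence $N\equiv7\pmod8$ was imposed to fix signs and phases. The
identity of Theorem~\ref{floer} can be tested by hand at $N=3$, where
$J_3$ is the Jones polynomial and $J_5$ is a specialization of the
Kauffman polynomial. There the ratio equals $-1$ for the figure eight
knot. For the $(2,5)$ torus knot it equals $3+2\zeta^{\pm1}$, depending on
the chirality. These are the sums $\sum\zeta^r$ over the two lists at the
end of Section~\ref{s:proof}.

\end{document}
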